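\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\title[From singular vertices to pullbacks of graph algebras]
{From pushouts of singular vertices\\ to pullbacks of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attaching one directed graph to another along an admissible subgraph often
produces a pullback of graph algebras. Hajac and Tobolski proved this under two
conditions on breaking vertices, using the structure theory of graded ideals.
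We give a short proof of their theorem by linear algebra. The two conditions say
exactly that the singular vertices form a pushout of sets. A Leavitt path algebra
and the vector space spanned by pairs of paths ending at a common singular vertex
have natural two-term resolutions with the same terms, so the theorem follows by
applying the nine lemma twice. The argument covers arbitrary graphs and works over
any commutative ring. We deduce the version for graph C*-algebras, and we show that
both conditions are necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
A function on a space glued from two pieces is a compatible pair of functions on
the pieces. In other words, algebras of functions turn pushouts into pullbacks.
Leavitt path algebras and graph C*-algebras (see~\cite{AAS}) often behave in the
same way when graphs are glued, the guiding examples being the quantum spheres of
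Hong and Szyma\'nski~\cite{HS}. The homomorphisms along which one can glue are the
admissible graph homomorphisms of~\cite{HT}, which are the discrete case of
Katsura's regular factor maps~\cite{K2}.

The main result of Hajac and Tobolski \cite[Theorem~6.4]{HT} states that a pushout
of two admissible homomorphisms, one of them injective, induces a graded pullback
of Leavitt path algebras, provided that two conditions on breaking vertices hold.
Their proof checks Pedersen's criterion \cite[Proposition~3.1]{P}. It describes the
relevant kernels by the structure theory of graded ideals, constructs a lift of the
idempotent attached to each breaking vertex, and then lifts a spanning set of a
kernel. The C*-algebraic version \cite[Theorem~6.5]{HT} is obtained from a
completion theorem of Chirvasitu.

The aim of this paper is to prove both theorems, in full generality, by a simpler
argument. For a graph $X$, the Cohn path algebra $C(X)$ has a basis indexed by the
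pairs of paths with a common target. Let $R(X)$ be the span of the pairs whose
target is regular. It embeds in $C(X)$ in two ways: by inclusion, and by a map $d$
that records the Cuntz--Krieger relations. This gives natural exact sequences
\[
0\to R(X)\xrightarrow{\,\subseteq\,}C(X)\to S(X)\to0,\qquad
0\to R(X)\xrightarrow{\,d\,}C(X)\to L(X)\to0,
\]
where $S(X)$ is spanned by the pairs whose target is singular and $L(X)$ is the
Leavitt path algebra. Now $C(X)$ and $S(X)$ are just spaces of finitely supported
functions on sets, and the hypotheses of the theorem say that these sets form
pushouts. The nine lemma carries the conclusion from $C$ and $S$ to $R$, and then
from $R$ and $C$ to~$L$. We need no classification of ideals, no uniqueness theorem
or basis theorem for Leavitt path algebras, and no lifting of idempotents. Every
fact about graphs and their algebras used in this argument is proved below. For
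C*-algebras, we also quote the gauge-invariant uniqueness theorem.

Unions of graphs, where both homomorphisms are injective, were studied by Hajac,
Reznikoff, and Tobolski~\cite{HRT}, and by Brooker and Spielberg~\cite{BS}, who
found a necessary and sufficient condition in the setting of relative graphs.
De Castro and Kang~\cite{CK} recently derived these results from decompositions of
boundary path groupoids. For unions, our condition on singular vertices reduces to
the condition appearing in \cite{BS,CK}. Gothe, Quigg, and Tobolski~\cite{GQT}
treat topological graphs using the classification of gauge-invariant ideals, and
we describe pushouts in the same way as their adjunction graphs.

The individual ingredients of our proof are known. The bases in
Lemma~\ref{basis} can be found in \cite[Section~1.5]{AAS}, and the presentation of
$L(X)$ as a quotient of $C(X)$ is a standard tool in K-theory (e.g., see~\cite{CM}).
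Path lifting, the admissibility of the pushout maps, and the contravariant
functoriality of Leavitt path algebras are in~\cite{HT}, and the last of these was
extended to relative Cohn path algebras in~\cite{SST}. Our contribution is the
comparison of the two sequences above, which reduces the theorem to a statement
about sets of vertices. We do not treat the separate statement of \cite{HT} about
ordinary path algebras, which has different hypotheses and plays no role in the
main theorem.

In Section~2, we fix the terminology. In Section~3, we translate the conditions on
breaking vertices into a pushout of singular vertices. Section~4 constructs the two
exact sequences, and Section~5 proves the pullback theorems. Section~6, which is
not needed for these proofs, shows that the conditions are also necessary.

\section{Graphs and morphisms}

\subsection{Directed graphs}
A \emph{graph} $X$ consists of sets $X^0$ of vertices and $X^1$ of edges, of
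arbitrary cardinality, and of source and target maps $s_X,t_X\colon X^1\to X^0$.
We omit subscripts when they are clear. A vertex $v$ is \emph{regular} if
$0<|s^{-1}(v)|<\infty$. Otherwise it is \emph{singular}, that is, a sink or an
infinite emitter. Thus $X^0=\reg(X)\sqcup\sing(X)$.

The set $FP(X)$ of finite paths consists of the vertices and the words
$e_1\ldots e_n$ in edges with $t(e_i)=s(e_{i+1})$. For $U\subseteq X^0$, we put
\[
\Pi(X,U):=\{(\alpha,\beta)\in FP(X)\times FP(X)\mid t(\alpha)=t(\beta)\in U\}.
\]

\subsection{Admissible homomorphisms}
A \emph{homomorphism} $\varphi\colon X\to Y$ maps vertices to vertices and edges to
edges, and commutes with $s$ and~$t$. We use the same letter for its action on
vertices, edges, paths, and pairs of paths.

\begin{definition}[\cite{HT}]
A homomorphism $\varphi\colon X\to Y$ is \emph{admissible} if it is
\begin{enumerate}
\item \emph{proper}: it is finite to one on vertices and on edges;
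\item \emph{target bijective}: for every $x\in Y^1$, the target map is a bijection
from $\varphi^{-1}(x)$ onto $\varphi^{-1}(t(x))$;
\item \emph{regular}: $\varphi(\sing(X))\subseteq\sing(Y)$.
\end{enumerate}
\end{definition}

Let $\varphi$ be admissible. Lifting edges one at a time, starting from the last,
we see that a path $\alpha$ in $Y$ has exactly one lift $\alpha_v$ ending at any
given $v\in\varphi^{-1}(t(\alpha))$. Hence
\begin{equation}\label{lift}
\varphi\colon\Pi(X,\{v\})\longrightarrow\Pi(Y,\{\varphi(v)\})
\quad\text{is bijective for every }v\in X^0.
\end{equation}
In particular, $\varphi$ is finite to one on $\Pi(X,X^0)$.

If the inclusion of a subgraph $G\subseteq E$ is admissible, then every path of $E$
ending in $G^0$ is a path of~$G$. A \emph{breaking vertex} for $E^0\setminus G^0$
is a vertex of $G$ that emits infinitely many edges in $E$, of which a finite
non-zero number end in~$G^0$. The set of these vertices is therefore
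$B_{E^0\setminus G^0}=\sing(E)\cap\reg(G)$, and
\begin{equation}\label{break}
\sing(E)\setminus\sing(G)=\big(\sing(E)\setminus G^0\big)\sqcup B_{E^0\setminus G^0}.
\end{equation}

\section{Pushouts of graphs}

\subsection{Attaching along an admissible subgraph}
From now on, $f\colon G\to E$ and $g\colon G\to F$ are admissible homomorphisms,
and
\begin{equation}\label{push}
\vcenter{\xymatrix@=1.5pc{
& P &\\
E\ar[ur]^{\iota_E} & & F\ar[ul]_{\iota_F}\\
& G\ar[ul]^{f}\ar[ur]_{g} &}}
\end{equation}
is their pushout in the category of graphs and all graph homomorphisms. We always
assume that
\begin{enumerate}
\item[(P1)] $f$ is injective,
\end{enumerate}
and we treat $f$ as an inclusion. Put $H:=E^0\setminus G^0$ and
$N:=E^1\setminus G^1=t_E^{-1}(H)$. Pushouts of graphs are computed separately on
vertices and on edges, so
\[
P^0=F^0\sqcup H,\qquad P^1=F^1\sqcup N.
\]
Here $\iota_F$ is the inclusion, while $\iota_E$ equals $g$ on $G$ and the identity
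on $H$ and~$N$. An edge $e\in N$ runs in $P$ from $\iota_E(s_E(e))$ to $t_E(e)$.

\begin{lemma}\label{adm}
The homomorphisms $\iota_E$ and $\iota_F$ are admissible, and
\[
\sing(P)=\iota_E(\sing(E))\cup\sing(F).
\]
\end{lemma}
\begin{proof}
Properness is clear. Over $F$, the maps $\iota_E$ and $\iota_F$ are $g$ and the
identity, respectively. Over an edge of $N$ and over its target, the fibers of
$\iota_E$ are singletons and those of $\iota_F$ are empty. Thus both maps are
target bijective. Their regularity follows from the displayed formula, which says
that $u\in P^0$ is regular if and only if all its preimages in $E$ and $F$ are
regular.

A vertex of $H$ emits the same edges in $P$ as in $E$, so let $u\in F^0$. Then
\[
s_P^{-1}(u)=s_F^{-1}(u)\sqcup\big(N\cap s_E^{-1}(g^{-1}(u))\big).
\]
If all preimages of $u$ are regular, this set is finite and non-empty.

Conversely, let $u\in\reg(P)$. By properness, no preimage of $u$ is an infinite
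emitter. Suppose that $u$ is a sink in~$F$. Then some $v\in g^{-1}(u)$ emits an
edge of $N$, so $v$ is regular in $E$, and hence in $G$ by the regularity of~$f$.
But $g$ maps an edge of $G$ starting at $v$ to an edge of $F$ starting at $u$,
which is a contradiction. Thus $u\in\reg(F)$. As $g$ is regular,
$g^{-1}(u)\subseteq\reg(G)$, so no preimage of $u$ is a sink in $E$ either.
\end{proof}

\subsection{Singular vertices}
Write $B_E:=B_{E^0\setminus G^0}$ and $B_P:=B_{P^0\setminus F^0}$. The remaining
two hypotheses of \cite[Theorem~6.4]{HT} read as follows:
\begin{enumerate}
\item[(P2)] $g$ is injective on $B_E$,
\item[(P3)] $\iota_E(B_E)\subseteq B_P$.
\end{enumerate}
The next lemma shows that together they mean that the singular vertices of the four
graphs form a pushout of sets.

\begin{lemma}\label{singular}
The conditions {\rm(P2)} and {\rm(P3)} both hold if and only if $\iota_E$ maps
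$\sing(E)\setminus\sing(G)$ bijectively onto $\sing(P)\setminus\sing(F)$.
\end{lemma}
\begin{proof}
Decompose both sets by~\eqref{break}. Their parts lying in $H$ coincide, and
$\iota_E$ is the identity there. So the last condition says that $g$ maps $B_E$
bijectively onto~$B_P$.

The inclusion $B_P\subseteq g(B_E)$ always holds. Indeed, a vertex
$u\in\sing(P)\cap\reg(F)$ has a preimage $v\in\sing(E)$ by Lemma~\ref{adm}, and
$v\in g^{-1}(u)\subseteq\reg(G)$, so $v\in B_E$. The opposite inclusion is (P3),
and injectivity is~(P2).
\end{proof}

\subsection{From pushouts to exact sequences}
Fix a non-zero commutative unital ring $k$, for instance a field. For a set $W$,
let $k[W]$ be the free module with basis $W$, viewed as the module of finitely
supported functions on~$W$. A finite-to-one map $p\colon V\to W$ induces
\[
p^*\colon k[W]\longrightarrow k[V],\qquad w\longmapsto\sum_{p(v)=w}v,
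\]
which on functions is composition with~$p$.

Let $T$ be a contravariant functor from graphs and admissible homomorphisms to
$k$-modules. We say that $T$ is \emph{exact on}~\eqref{push} if the complex
\begin{equation}\label{MV}
0\longrightarrow T(P)\xrightarrow{\;(\iota_E^*,\,\iota_F^*)\;}T(E)\oplus T(F)
\xrightarrow{\;f^*-g^*\;}T(G)\longrightarrow0
\end{equation}
is exact. We will use the following form of the nine lemma.

\begin{lemma}\label{nine}
Let $0\to T'(X)\to T(X)\to T''(X)\to0$ be an exact sequence natural in~$X$. If two
of the three functors are exact on~\eqref{push}, then so is the third.
\end{lemma}
\begin{proof}
The three complexes \eqref{MV} form a short exact sequence of complexes. Apply the
long exact sequence in homology.
\end{proof}

Admissible homomorphisms preserve singular vertices and are finite to one on pairs
of paths with a common target. Therefore, we have two contravariant functors
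\[
C(X):=k[\Pi(X,X^0)],\qquad S(X):=k[\Pi(X,\sing(X))].
\]

\begin{lemma}\label{sets}
The functor $C$ is exact on~\eqref{push}. If {\rm(P2)} and {\rm(P3)} hold, then so
is~$S$.
\end{lemma}
\begin{proof}
Put $U_X:=X^0$ in the first case and $U_X:=\sing(X)$ in the second, and write
$\Pi_X:=\Pi(X,U_X)$. Paths ending in $G$ lie in $G$, and paths ending in $F$ lie
in~$F$, so
\[
\Pi_E=\Pi_G\sqcup\Pi(E,U_E\setminus U_G),\qquad
\Pi_P=\Pi_F\sqcup\Pi(P,U_P\setminus U_F).
\]
The map $\iota_E$ sends $U_E\setminus U_G$ bijectively onto $U_P\setminus U_F$. In
the first case both sets are $H$, and in the second this is Lemma~\ref{singular}.
By~\eqref{lift}, $\iota_E$ sends $\Pi_E\setminus\Pi_G$ bijectively onto
$\Pi_P\setminus\Pi_F$.

Hence finitely supported functions $a$ on $\Pi_E$ and $b$ on $\Pi_F$ with
$a|_{\Pi_G}=b\circ g$ come from a unique finitely supported function on $\Pi_P$,
given by $b$ on $\Pi_F$ and by $a$ on the complement. Finally, $f^*$ is onto
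because functions on $\Pi_G$ extend by zero.
\end{proof}

\section{Graph algebras as contravariant functors}

\subsection{Cohn and Leavitt path algebras}
The \emph{Cohn path algebra} of $X$ is the universal $k$-algebra generated by
elements $v\in X^0$ and $e,e^*$ for $e\in X^1$, subject to
\begin{gather*}
vw=\delta_{v,w}v,\qquad s(e)e=e=e\,t(e),\qquad t(e)e^*=e^*=e^*s(e),\\
e^*e'=\delta_{e,e'}\,t(e).
\end{gather*}
A path stands for the product of its edges, and we put
$(e_1\ldots e_n)^*:=e_n^*\ldots e_1^*$ and $v^*:=v$. The \emph{Leavitt path
algebra} $L_k(X)$ is the quotient of the Cohn path algebra by the ideal generated by
\[
q_v:=v-\sum_{e\in s^{-1}(v)}ee^*,\qquad v\in\reg(X).
\]
Both algebras are $\mathbb Z$-graded, with $v$, $e$, $e^*$ in degrees $0$, $1$,
$-1$. If $X^0$ is finite, their unit is the sum of all vertices.

\begin{lemma}\label{basis}
The elements $\alpha\beta^*$ with $(\alpha,\beta)\in\Pi(X,X^0)$ form a basis of the
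Cohn path algebra. The elements $\alpha q_{t(\alpha)}\beta^*$ with
$(\alpha,\beta)\in\Pi(X,\reg(X))$ form a basis of the ideal generated by the~$q_v$.
\end{lemma}
\begin{proof}
The relations show that the elements $\alpha\beta^*$ span the algebra. Let the
generators act on $k[FP(X)]$ as follows: $v$ fixes the paths starting at $v$, the
edge $e$ sends $\mu$ to $e\mu$ when $s(\mu)=t(e)$, and $e^*$ sends $e\mu$ to~$\mu$.
All other paths are sent to zero. These operators satisfy the relations.

In a non-trivial combination $\sum c_{\alpha,\beta}\,\alpha\beta^*$, let $\beta_0$
be a shortest path $\beta$ occurring with a non-zero coefficient. Since $\beta^*$
annihilates $\beta_0$ unless $\beta$ is an initial subpath of $\beta_0$, the
combination sends $\beta_0$ to $\sum_\alpha c_{\alpha,\beta_0}\alpha\neq0$. This
proves the first claim.

We have $q_v=vq_vv$ and $e^*q_v=0=q_ve$ for every edge $e$, so the ideal is spanned
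by the elements
\[
\alpha q_{t(\alpha)}\beta^*=\alpha\beta^*-\sum_{s(e)=t(\alpha)}(\alpha e)(\beta e)^*.
\]
In a non-trivial combination of these, a leading term $\alpha\beta^*$ with $\alpha$
shortest cannot cancel. Hence they are linearly independent.
\end{proof}

We can thus identify the Cohn path algebra with the module $C(X)$, by
$\alpha\beta^*\leftrightarrow(\alpha,\beta)$. The next lemma shows that the maps
$\varphi^*\colon C(Y)\to C(X)$ of Section~3 are then graded algebra homomorphisms.

\begin{lemma}\label{natural}
Let $\varphi\colon X\to Y$ be admissible. The formulas
\[
\varphi^*(u)=\sum_{\varphi(v)=u}v,\qquad
\varphi^*(x)=\sum_{\varphi(e)=x}e,\qquad
\varphi^*(x^*)=\sum_{\varphi(e)=x}e^*
\]
define a graded homomorphism of Cohn path algebras. If $t(\alpha)=t(\beta)=u$, then
\begin{align}
\varphi^*(\alpha\beta^*)&=\sum_{\varphi(v)=u}\alpha_v\beta_v^*,\label{nat1}\\
\varphi^*(\alpha q_u\beta^*)&=\sum_{\varphi(v)=u}\alpha_vq_v\beta_v^*
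\qquad\text{for }u\in\reg(Y).\label{nat2}
\end{align}
\end{lemma}
\begin{proof}
The sums are finite by properness. The first line of relations is preserved because
$\varphi$ commutes with $s$ and~$t$. The last relation is preserved because target
bijectivity gives
\[
\varphi^*(x^*)\varphi^*(y)=\delta_{x,y}\sum_{\varphi(e)=x}t(e)
=\delta_{x,y}\,\varphi^*(t(x)).
\]
Multiplying out, we get $\varphi^*(\alpha)=\sum_v\alpha_v$ and
$\varphi^*(\beta^*)=\sum_v\beta_v^*$. As distinct vertices are orthogonal,
\eqref{nat1} follows. In particular, $\varphi^*(xx^*)=\sum_{\varphi(e)=x}ee^*$.

If $u$ is regular, so are its preimages, and the edges they emit are precisely the
lifts of the edges emitted by~$u$. Hence $\varphi^*(q_u)=\sum_{\varphi(v)=u}q_v$,
which yields~\eqref{nat2}.
\end{proof}

By~\eqref{nat2}, $\varphi^*$ descends to a graded homomorphism
$\varphi^*_L\colon L_k(Y)\to L_k(X)$. The formulas on generators show that this is
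functorial, that $\varphi_L^*$ is unital when $X^0$ and $Y^0$ are finite, and that
$\varphi^*_L$ is surjective when $\varphi$ is injective.

Now consider the submodule
\[
R(X):=k[\Pi(X,\reg(X))]\subseteq C(X).
\]
Preimages of regular vertices are regular, so $\varphi^*(R(Y))\subseteq R(X)$ and
$R$ is a subfunctor of~$C$. Define the linear map
\[
d\colon R(X)\longrightarrow C(X),\qquad
d(\alpha\beta^*):=\alpha q_{t(\alpha)}\beta^*.
\]

\begin{proposition}\label{two}
The following sequences of $k$-modules are exact and natural with respect to
admissible homomorphisms:
\begin{gather}
0\longrightarrow R(X)\xrightarrow{\;\subseteq\;}C(X)\longrightarrow S(X)
\longrightarrow0,\label{first}\\
0\longrightarrow R(X)\xrightarrow{\;d\;}C(X)\longrightarrow L_k(X)
\longrightarrow0.\label{second}
\end{gather}
\end{proposition}
\begin{proof}
In~\eqref{first}, the surjection restricts functions to the pairs with singular
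target. Its kernel is $R(X)$, and it commutes with composition by~$\varphi$. The
sequence \eqref{second} is exact by Lemma~\ref{basis}. Comparing \eqref{nat1}
with~\eqref{nat2} gives $\varphi^*\circ d=d\circ\varphi^*$.
\end{proof}

\subsection{Graph C*-algebras}
The algebra $L_{\mathbb C}(X)$ is a $*$-algebra with the involution that fixes the
vertices and exchanges $e$ and~$e^*$. Its universal C*-envelope is the \emph{graph
C*-algebra} $C^*(X)$. The \emph{gauge action} of $z\in U(1)$ multiplies the
elements of degree $n$ by~$z^n$. Each $\varphi^*_L$ is a graded $*$-homomorphism,
so it extends to a gauge-equivariant $*$-homomorphism
$\varphi^*_{C^*}\colon C^*(Y)\to C^*(X)$. Since $*$-homomorphisms of C*-algebras
have closed range, $\varphi^*_{C^*}$ is surjective when $\varphi$ is injective.

We quote the gauge-invariant uniqueness theorem. See \cite[Theorem~2.1]{BHRS} for
countable graphs, and \cite[Section~3 and Theorem~4.5]{K1} for arbitrary graphs
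(with the opposite convention for the direction of edges).

\begin{theorem}\label{giut}
All vertices of $X$ are non-zero in $C^*(X)$. An equivariant $*$-homomorphism from
$C^*(X)$ to a C*-algebra with a continuous $U(1)$-action is injective if it
annihilates no vertex.
\end{theorem}

\section{Pullbacks of graph algebras from pushouts of graphs}
\noindent
In the categories of graded algebras and of $U(1)$-C*-algebras, unital or not, the
pullback of $A\to D\leftarrow B$ is the fibered product
$A\times_DB\subseteq A\oplus B$ with the componentwise structure. Moreover,
bijective morphisms are isomorphisms. Thus a commutative square is a pullback
exactly when its canonical map to the fibered product is bijective.

\subsection{Leavitt path algebras}
The following is \cite[Theorem~6.4]{HT}, which is stated there for a field~$k$.

\begin{theorem}\label{main}
Let \eqref{push} be a pushout of admissible homomorphisms $f$ and $g$ satisfying
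{\rm(P1)--(P3)}. Then
\begin{equation}\label{pull}
\vcenter{\xymatrix@=1.5pc{
& L_k(P)\ar[dl]_{(\iota_E)^*_L}\ar[dr]^{(\iota_F)^*_L} &\\
L_k(E)\ar[dr]_{f^*_L} & & L_k(F)\ar[dl]^{g^*_L}\\
& L_k(G) &}}
\end{equation}
is a pullback diagram of $\mathbb Z$-graded algebras in which $f^*_L$ is
surjective. If $E^0$ and $F^0$ are finite, it is a pullback diagram of unital
$\mathbb Z$-graded algebras.
\end{theorem}
\begin{proof}
The diagram exists and commutes by Lemmas~\ref{adm} and~\ref{natural}, and $f^*_L$
is surjective by~(P1).

By Lemma~\ref{sets}, the functors $C$ and $S$ are exact on~\eqref{push}.
Lemma~\ref{nine} applied to~\eqref{first} shows that so is~$R$. Lemma~\ref{nine}
applied to~\eqref{second} then shows that so is~$L_k$. Hence $L_k(P)$ maps
bijectively onto $\ker(f^*_L-g^*_L)$, which is the fibered product.

If $E^0$ and $F^0$ are finite, then so are $G^0$ and $P^0$, and all the algebras
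and maps are unital.
\end{proof}

\subsection{Graph C*-algebras}
Next, we recover \cite[Theorem~6.5]{HT}. The final step is the usual reduction to a
kernel (cf.~\cite[Proposition~3.1]{P}).

\begin{theorem}\label{cstar}
Under the assumptions of Theorem~\ref{main},
\begin{equation}\label{cpull}
\vcenter{\xymatrix@=1.5pc{
& C^*(P)\ar[dl]_{(\iota_E)^*_{C^*}}\ar[dr]^{(\iota_F)^*_{C^*}} &\\
C^*(E)\ar[dr]_{f^*_{C^*}} & & C^*(F)\ar[dl]^{g^*_{C^*}}\\
& C^*(G) &}}
\end{equation}
is a pullback diagram of $U(1)$-C*-algebras in which $f^*_{C^*}$ is surjective. If
$E^0$ and $F^0$ are finite, it is a pullback diagram of unital $U(1)$-C*-algebras.
\end{theorem}
\begin{proof}
Commutativity, unitality, and the surjectivity of $f^*_{C^*}$ and
$(\iota_F)^*_{C^*}$ follow from Section~4. Let $\Phi$ be the canonical map from
$C^*(P)$ to the fibered product. Every vertex $u$ of $P$ has a preimage in $E$
or $F$, so one component of $\Phi(u)$ is a non-empty sum of non-zero orthogonal
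projections. By Theorem~\ref{giut}, $\Phi$ is injective.

Take $k=\mathbb C$, and let $J$ be the closure of the image of $\ker f^*_L$
in~$C^*(E)$. As $f^*_L$ is onto, the map $L_{\mathbb C}(E)\to C^*(E)/J$ descends to
$L_{\mathbb C}(G)$, and then extends to~$C^*(G)$. By density, the quotient map
$C^*(E)\to C^*(E)/J$ factors through $f^*_{C^*}$, so $\ker f^*_{C^*}\subseteq J$.
The range of $\Phi$ is closed, and by Theorem~\ref{main} it contains the image of
$\ker f^*_L\oplus0$. Hence it contains $\ker f^*_{C^*}\oplus0$.

Given $(a,b)$ in the fibered product, choose $c\in C^*(P)$ with
$(\iota_F)^*_{C^*}(c)=b$. Then $(a,b)-\Phi(c)\in\ker f^*_{C^*}\oplus0$, so $(a,b)$
is in the range of~$\Phi$.
\end{proof}

\section{Necessity of the conditions on breaking vertices}
\noindent
The action on paths from Lemma~\ref{basis} also gives the converse of both
theorems. For injective $g$ and C*-algebras, the converse is due to Brooker and
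Spielberg~\cite{BS}.

\begin{proposition}\label{converse}
Let $f$ and $g$ be admissible, and assume {\rm(P1)}. If \eqref{pull} or
\eqref{cpull} is a pullback diagram, then {\rm(P2)} and {\rm(P3)} hold.
\end{proposition}
\begin{proof}
Let $w$ be a singular vertex of a graph~$X$. On $k[FP(X)]$, the element $q_v$ fixes
the path $v$ and annihilates all other paths. Hence $L_k(X)$ acts on the span of
the paths ending at $w$, and $C^*(X)$ acts on the Hilbert space with these paths as
an orthonormal basis. In either case, let $\omega^X_w(a)$ be the coefficient of $w$
in $a\cdot w$. Then $\omega^X_w(\alpha\beta^*)$ is $1$ if $\alpha=\beta=w$ and $0$
otherwise. By~\eqref{nat1}, and by continuity in the C*-algebraic case,
\[
\omega^X_w\circ\varphi^*=\omega^Y_{\varphi(w)}
\qquad\text{for every admissible }\varphi\colon X\to Y.
\]

Now let $w\in B_E$ and $u:=g(w)\in\sing(P)$. The element
$a:=w-\sum_{e\in s_G^{-1}(w)}ee^*$ of the algebra of $E$ lies in $\ker f^*$. By the
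pullback property, there is $c$ with $\iota_E^*(c)=a$ and $\iota_F^*(c)=0$. Thus
$\omega^P_u(c)=\omega^E_w(a)=1$.

If $w'\in B_E$ and $g(w')=u$, then $\omega^E_{w'}(a)=\omega^P_u(c)=1$, which forces
$w'=w$. This proves~(P2). If $u$ were singular in $F$, we would get
$\omega^P_u(c)=\omega^F_u(\iota_F^*(c))=0$. Hence $u\in\sing(P)\cap\reg(F)=B_P$,
which proves~(P3).
\end{proof}

\begin{example}
Let $G$ consist of two disjoint loops based at $w_1$ and $w_2$, and let $g$ fold
them onto a single loop $F$ based at~$u$. Form $E$ from $G$ by adding a sink $z$
and infinitely many edges from $w_1$ to~$z$. Then $B_E=\{w_1\}$ and $B_P=\{u\}$, so
\eqref{pull} and \eqref{cpull} are pullbacks. If we also add infinitely many edges
from $w_2$ to $z$, then (P3) still holds but (P2) fails, and neither square is a
pullback.

Next, let $G$ be a single loop based at $w$. Let $E=F$ arise from $G$ by adding a
sink and infinitely many edges from $w$ to it, and let $f$ and $g$ be the
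inclusions. Then $B_E=\{w\}$ and $B_P=\emptyset$, so (P2) holds but (P3) fails.
Thus neither condition implies the other.
\end{example}

\end{document}
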